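\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Nilpotent commutators and decision procedures]{Nilpotent commutators and decision procedures for commutativity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bell and Danchev that an algorithm can decide whether finitely many polynomial identities force a ring to be commutative, and can exhibit a finite counterexample when they do not. The proof divides according to whether a single commutator is nilpotent, and it quotes only the Hilbert basis theorem, the Nullstellensatz and the density theorem. It applies equally to algebras over any finitely generated commutative ring, which answers a question of Bell and Danchev.
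\end{abstract}

\maketitle

\section{Introduction and Background}

Among the best known results of noncommutative algebra is Jacobson's theorem \cite{J}, by which a ring satisfying $X^n=X$ for some $n\ge 2$ is commutative. Herstein \cite{H} showed that it is enough for $X^n-X$ to take central values, and a large literature of such \emph{commutativity theorems} has followed (see the survey \cite{PL}). Most of it treats one family of identities at a time, and one would like a uniform method.

\begin{question}
Can an algorithm tell whether a given finite set of polynomial identities forces a ring to be commutative?
\end{question}

Bell and Danchev \cite[Theorem 1.1]{BD} gave a positive answer, in the following strong form.

\begin{thm}\label{thm:main}
There is an algorithm which, given $P_1,\ldots,P_m\in\Z\{X_1,\ldots,X_s\}$, halts and returns one of the following:
\begin{enumerate}
\item[(a)] a finite noncommutative ring satisfying $P_1=\cdots=P_m=0$;
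\item[(b)] a proof that every ring satisfying $P_1=\cdots=P_m=0$ is commutative.
\end{enumerate}
\end{thm}

Their proof has three stages. They first show that identities holding in some noncommutative ring hold in a finite one. For this they give two arguments: one rests on the representability theory of Belov-Kanel, Rowen and Vishne \cite[Theorem 2.2]{BD}, and the other on Regev's tensor product theorem, Kaplansky's theorem and the Artin--Tate lemma \cite[Theorem 2.4]{BD}. They then sort the minimal finite examples into three infinite families. Finally they devise a test for each family, using the combinatorial Nullstellensatz, Cartier operators and Gr\"obner--Shirshov bases. The classification has since been refined by Bavula and Blacher \cite{BB}. For earlier reductions to minimal noncommutative rings and varieties, see Mal'tsev \cite{Mt}, Streb \cite{St} and Finogenova \cite{F}.

We shorten the proof in two ways. The last two stages can be dropped, by a principle going back to McKinsey \cite{McK}: one searches simultaneously for a proof and for a finite counterexample. The substance then lies in the first stage, and for this we give a direct argument that assumes nothing from the theory of polynomial identities. Take two elements $x,y$ that do not commute. If $[x,y]$ is nilpotent, an elementary argument produces a finite noncommutative ring without using the identities at all. If it is not, then it acts nontrivially on a simple module over a polynomial extension, and the identities force that module to be finite-dimensional over a field.

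The individual devices are known, and our contribution is the way they are combined. The passage to a minimal ideal and the ascending chain argument in Lemmas \ref{lem:heart} and \ref{lem:square} follow the proof of \cite[Theorem 2.4]{BD}. The use of the pair $a,ar$ with $a^2=0$ in Proposition \ref{prop:nil} is familiar from work on nil commutator ideals (see, for example, \cite{Be,Ke}). That proposition is also close in spirit to \cite[Theorem 5.9]{BB}, which says that an infinite minimal noncommutative ring must be a division algebra. The three steps of Proposition \ref{prop:nonnil} use ideas of Amitsur \cite{A}, Kaplansky \cite{K} and Mal'cev \cite{M}, respectively.

Since no classification is involved, the base ring $\Z$ plays no special role, and we also obtain a positive answer to \cite[Question 2]{BD}.

\begin{thm}\label{thm:base}
There is an algorithm which, given a finite presentation of a commutative ring $C$ and $P_1,\ldots,P_m\in C\{X_1,\ldots,X_s\}$, halts and returns either a finite noncommutative $C$-algebra satisfying $P_1=\cdots=P_m=0$ or a proof that every $C$-algebra satisfying these identities is commutative.
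\end{thm}

The paper is organized as follows. In \S\ref{sec:finite} we construct finite counterexamples, in \S\ref{sec:dec} we deduce Theorem \ref{thm:main}, and in \S\ref{sec:base} we list the changes needed for Theorem \ref{thm:base}. Rings are associative with $1$, subrings contain $1$, ideals are two-sided unless we say otherwise, and \emph{noncommutative} means not commutative. We write $\Z\{X_1,\ldots,X_s\}$ for the free ring and $[x,y]$ for $xy-yx$. A ring \emph{satisfies} $P=0$ if $P$ vanishes under every substitution of its elements. This property passes to subrings and to homomorphic images.

\section{Finite rings and nilpotent commutators}\label{sec:finite}

In this section we show that identities which hold in a noncommutative ring hold in a finite one. Apart from the lemmas of Zorn and Schur, we use three textbook results.
\begin{enumerate}
\item[(A)] \emph{Hilbert basis theorem} \cite[Theorem 1.2]{E}. A finitely generated commutative ring is noetherian.
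\item[(B)] \emph{Nullstellensatz} \cite[Theorem 4.19]{E}. A field that is finitely generated as a ring is finite.
\item[(C)] \emph{Density theorem} \cite[Theorem 11.16]{L}. Let $V$ be a simple module over a ring $E$, and let $K=\End_E(V)$. If $v_0,\ldots,v_d\in V$ are linearly independent over $K$ and $w_0,\ldots,w_d\in V$ are arbitrary, then some $e\in E$ satisfies $ev_j=w_j$ for all $j$.
\end{enumerate}

Throughout Lemmas \ref{lem:heart}--\ref{lem:square} and Propositions \ref{prop:nil}--\ref{prop:nonnil}, we let $R$ be a ring generated by two elements $x$ and $y$ with
$$c:=[x,y]\neq 0.$$
We keep the same letters for their images in a quotient of $R$.

\begin{lemma}\label{lem:heart}
The ring $R$ has a homomorphic image in which $c$ is nonzero and lies in every nonzero ideal.
\end{lemma}

\begin{proof}
By Zorn's lemma there is an ideal that is maximal among those not containing $c$. Factor it out.
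\end{proof}

\begin{lemma}\label{lem:square}
If $cRc=(0)$, then $R$ has a finite noncommutative homomorphic image.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:heart} we may assume that every nonzero ideal contains the ideal $H:=RcR$. We show that $R$ is then finite. Note that $R/H$ is commutative, and hence noetherian by (A).

Let $T\subseteq\End_{\Z}(H)$ be the ring generated by the left and right multiplications by $x$ and $y$. These four operators commute, because $cH=Hc=(0)$. The $T$-submodules of $H$ are ideals of $R$, so $H$ is a faithful simple module over the commutative ring $T$. Thus $T$ is a field and $H\cong T$ as a $T$-module. By (B), $T$ and $H$ have finite order $q$. It follows that each of the elements
\begin{equation}\label{eq:three}
q,\qquad x^q-x,\qquad y^q-y
\end{equation}
annihilates $H$ on both sides.

We claim that these elements are nilpotent. Let $a$ be one of them and put $z=a^2$. For $r\in R$ we have $[a,r]\in H$, and so
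$$[z,r]=a[a,r]+[a,r]a=0.$$
Thus $z$ is central. The ideals $N_n=\{r\in R: z^nr=0\}$, for $n\ge1$, form an ascending chain and contain $H$, so $N_n=N_{n+1}$ for some $n$. If $z^n\neq 0$, then the ideal $z^nR$ contains $c$, say $c=z^nr$. But then $z^{n+1}r=zc=0$, so $r\in N_{n+1}=N_n$ and $c=0$. This contradiction proves the claim.

Choose $k\ge 1$ with $q^k=(x^q-x)^k=(y^q-y)^k=0$ in $R$. Then $R/H$ is spanned over $\Z/q^k\Z$ by the monomials $x^iy^j$ with $0\le i,j<qk$. So $R/H$ and $H$ are both finite, and therefore $R$ is finite.
\end{proof}

\begin{prop}\label{prop:nil}
If $c$ is nilpotent, then a finite noncommutative ring can be obtained from $R$ by passing to subrings and homomorphic images.
\end{prop}

\begin{proof}
By Lemma \ref{lem:heart} we may assume that $c$ lies in every nonzero ideal. Let $a$ be the last nonzero power of $c$, so that $a^2=0$ and $c\in RaR$.

\smallskip
\emph{Case 1.} $aRa=(0)$. Then $cRc=(0)$, and Lemma \ref{lem:square} applies to $R$.

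\smallskip
\emph{Case 2.} $ara\neq0$ for some $r\in R$. Put $b=ar$, and let $S$ be the subring generated by $a$ and $b$. Since $a^2=ab=0$, we have $aS=\Z a$ and $[b,a]=ba=ara\neq0$. Moreover,
$$[b,a]S[b,a]=b(aS)ba=\Z\, b(ab)a=(0),$$
and so Lemma \ref{lem:square} applies to $S$.
\end{proof}

The identities enter only in the remaining case.

\begin{prop}\label{prop:nonnil}
Suppose that $R$ satisfies a set $\mathcal S$ of identities, and that no prime divides all the coefficients occurring in $\mathcal S$. If $c$ is not nilpotent, then $R$ has a finite noncommutative homomorphic image.
\end{prop}

\begin{proof}
\emph{Step 1. A simple module on which $c$ acts nontrivially.}
Let $t$ be a central indeterminate. The element $1-ct$ has no left inverse in $R[t]$, since comparing coefficients shows that such an inverse would have to be $\sum_{i\ge0} c^it^i$, which is not a polynomial. So $1-ct$ lies in a maximal left ideal $M$. In the simple module $V=R[t]/M$, the nonzero vector $v=1+M$ satisfies $tcv=v$. Hence $c$ is nonzero in the image $\bar R$ of $R$ in $\End_{\Z}(V)$.

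Let $K$ be a maximal commutative subring of the division ring $D=\End_{R[t]}(V)$. Then $K$ is its own centralizer in $D$. In particular, $K$ is a field and contains the operator $t$. Let $E$ be the $K$-span of $\bar R$ in $\End_K(V)$. This is a $K$-algebra containing the image of $R[t]$, so $V$ is a simple $E$-module. An $E$-endomorphism of $V$ lies in $D$ and commutes with $K$, so $\End_E(V)=K$.

\smallskip
\emph{Step 2. The dimension of $V$ over $K$ is finite.}
By hypothesis, some member of $\mathcal S$ has a nonzero image $P\in K\{X_1,\ldots,X_s\}$. Let $\alpha X_{j_1}\cdots X_{j_d}$, with $\alpha\neq0$, be a term of $P$ of largest degree. As $P$ vanishes on $\bar R\neq(0)$, we have $d\ge1$.

We linearize in the usual way. Take new variables $Y_1,\ldots,Y_d$, and replace each $X_j$ by the sum of those $Y_i$ for which $j_i=j$. Then, for each $i$ in turn, subtract the polynomial obtained by setting $Y_i=0$. The result $f$ still vanishes on $\bar R$. Its monomials have degree at most $d$ and involve every $Y_i$, so
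$$f=\sum_{\sigma\in S_d}\alpha_\sigma Y_{\sigma(1)}\cdots Y_{\sigma(d)},\qquad \alpha_{\rm id}=\alpha.$$
Being multilinear, $f$ vanishes on the $K$-span $E$ of $\bar R$.

Suppose that $v_0,\ldots,v_d\in V$ are linearly independent over $K$. By (C) there are $e_1,\ldots,e_d\in E$ with $e_iv_i=v_{i-1}$ and $e_iv_j=0$ for $j\neq i$. The product $e_{\sigma(1)}\cdots e_{\sigma(d)}$ kills $v_d$ unless $\sigma={\rm id}$, and so
$$f(e_1,\ldots,e_d)v_d=\alpha v_0\neq0,$$
a contradiction. Thus $n:=\dim_KV\le d$, and we may regard $\bar R$ as a subring of $M_n(K)$.

\smallskip
\emph{Step 3. Reduction to a finite field.}
Let $\beta$ be a nonzero entry of the matrix of $c$. Let $B$ be the subring of $K$ generated by $\beta^{-1}$ and the entries of the matrices of $x$ and $y$. Then $\bar R\subseteq M_n(B)$, and $\beta$ is a unit of $B$. Choose a maximal ideal $\mathfrak m$ of $B$. The field $B/\mathfrak m$ is finite by (B), and $\beta\notin\mathfrak m$. So the image of $R$ in $M_n(B/\mathfrak m)$ is finite and noncommutative.
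\end{proof}

We now recover \cite[Theorem 2.4]{BD}.

\begin{thm}\label{thm:finite}
If a set $\mathcal S$ of polynomial identities holds in some noncommutative ring, then it holds in some finite noncommutative ring.
\end{thm}

\begin{proof}
If a prime $p$ divides all the coefficients occurring in $\mathcal S$, take $M_2(\mathbb F_p)$. Otherwise, choose noncommuting elements $x,y$ of a ring satisfying $\mathcal S$, and let $R$ be the subring that they generate. Apply Proposition \ref{prop:nil} if $[x,y]$ is nilpotent, and Proposition \ref{prop:nonnil} if it is not. The resulting finite ring inherits the identities of $R$.
\end{proof}

\section{The decision procedure}\label{sec:dec}

In this section we deduce Theorem \ref{thm:main}. Fix $P_1,\ldots,P_m$, let $F$ be the free ring $\Z\{x,y\}$, and consider all expressions
\begin{equation}\label{eq:cert}
\sum_{k=1}^{\ell}u_k\,P_{i_k}(f_{k,1},\ldots,f_{k,s})\,w_k,\qquad u_k,\,w_k,\,f_{k,j}\in F,\quad 1\le i_k\le m.
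\end{equation}
These are finite strings of symbols, so they can be listed effectively as $Q_1,Q_2,\ldots$. Their values form an ideal $I$ of $F$, and $F/I$ satisfies $P_1=\cdots=P_m=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N=1,2,3,\ldots$, carry out the following two finite computations.
\begin{enumerate}
\item[Step 1.] Run through all addition and multiplication tables on a set with $N$ elements. If some pair of tables defines a noncommutative ring on which $P_1,\ldots,P_m$ vanish, return this ring and stop.
\item[Step 2.] Expand $Q_N$ in $F$. If the result is $xy-yx$, return the equation $xy-yx=Q_N$ and stop.
\end{enumerate}
A ring returned in Step 1 is as required in (a). An equation returned in Step 2 is a proof as required in (b): if we substitute for $x$ and $y$ any two elements of a ring satisfying the identities, then its right side vanishes.

It remains to see that the procedure stops. If $[x,y]\in I$, then Step 2 succeeds for some $N$. If $[x,y]\notin I$, then $F/I$ is a noncommutative ring satisfying the identities, and Step 1 succeeds for some $N$ by Theorem \ref{thm:finite}.
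\end{proof}

\begin{example}
For $P(X)=X^2-X$, one possible output is
$$xy-yx=P(x+y)-P(x)-P(y)-P(-1)\,yx.$$
For $P(X)=(X^2-X)^2$, one possible output is the ring of upper triangular $2\times2$ matrices over $\mathbb F_2$. Explicit equations of the first kind are studied by Wavrik \cite{W} and Brandenburg \cite{Br}.
\end{example}

\section{Algebras over commutative base rings}\label{sec:base}

In this section we adapt the argument to algebras over a ring
$$C=\Z[W_1,\ldots,W_h]/(g_1,\ldots,g_l).$$
We write $\gamma_j$ for the image of $W_j$ in $C$, or in any $C$-algebra.

\begin{proof}[Proof of Theorem \ref{thm:base}]
In \S\ref{sec:finite}, take $R$ to be generated by $x$ and $y$ as a $C$-algebra, and take $S$ and the subring in Theorem \ref{thm:finite} to be $C$-subalgebras. Lemma \ref{lem:heart} is unaffected, and the other changes are as follows.
\begin{enumerate}
\item In Lemma \ref{lem:square}, add the multiplications by the $\gamma_j$ to the generators of $T$, and add the elements $\gamma_j^q-\gamma_j$ to the list \eqref{eq:three}. As before, every element of the list is nilpotent. So $R/H$ is a commutative ring generated by finitely many elements that are integral over $\Z/q^k\Z$, and it is finite.
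\item In Proposition \ref{prop:nil}, we now have $aS=Ca$, and the same computation applies.
\item In Proposition \ref{prop:nonnil}, assume that no maximal ideal of $C$ contains all the coefficients occurring in $\mathcal S$. The ring $C$ acts on $V$ by central elements of $D$, so it maps into $K$. Since the coefficients generate the unit ideal of $C$, some member of $\mathcal S$ has nonzero image over $K$. In Step 3, add the images of the $\gamma_j$ to the generators of $B$.
\item In Theorem \ref{thm:finite}, if a maximal ideal $\mathfrak p$ of $C$ contains all the coefficients, take $M_2(C/\mathfrak p)$, which is finite by (B).
\end{enumerate}
Thus Theorem \ref{thm:finite} holds for $C$-algebras.

In \S\ref{sec:dec}, lift the coefficients of the $P_i$ to $\Z[W_1,\ldots,W_h]$, take $F=\Z[W_1,\ldots,W_h]\{x,y\}$, and add the constants $g_1,\ldots,g_l$ to the list of identities used in \eqref{eq:cert}. Then $F/I$ is a $C$-algebra satisfying the identities. In Step 1, run through the finite rings together with all $h$-tuples of central elements on which $g_1,\ldots,g_l$ vanish. These are exactly the finite $C$-algebras. The proof of Theorem \ref{thm:main} now applies as written.
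\end{proof}

Our procedure is an exhaustive search. It gives no estimate of the running time, and it does not yield the classification in \cite[Theorem 2.5]{BD}, which remains the better tool for working with particular identities by hand. We end with a quantitative question.

\begin{question}
Suppose that $P_1,\ldots,P_m$ force a ring to be commutative. How long must the shortest expression \eqref{eq:cert} for $xy-yx$ be, in terms of $m$, $s$, and the degrees and coefficients of the $P_i$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} S. A. Amitsur, \emph{Radicals of polynomial rings}, Canad. J. Math. \textbf{8} (1956), 355--361.

\bibitem{BB} V. V. Bavula and N. Blacher, \emph{On minimal noncommutative rings}, arXiv:2608.09370 (2026).

\bibitem{Be} H. E. Bell, \emph{On some commutativity theorems of Herstein}, Arch. Math. (Basel) \textbf{24} (1973), 34--38.

\bibitem{BD} J. P. Bell and P. V. Danchev, \emph{Affine representability and decision procedures for commutativity theorems for rings and algebras}, arXiv:2011.00357 (2020).

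\bibitem{Br} M. Brandenburg, \emph{Equational proofs of Jacobson's Theorem}, arXiv:2310.05301 (2023).

\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{F} O. B. Finogenova, \emph{Almost commutative varieties of associative rings and algebras over a finite field}, Algebra Logika \textbf{52} (2013), 731--768.

\bibitem{H} I. N. Herstein, \emph{A generalization of a theorem of Jacobson}, Amer. J. Math. \textbf{73} (1951), 756--762.

\bibitem{J} N. Jacobson, \emph{Structure theory for algebraic algebras of bounded degree}, Ann. of Math. (2) \textbf{46} (1945), 695--707.

\bibitem{K} I. Kaplansky, \emph{Rings with a polynomial identity}, Bull. Amer. Math. Soc. \textbf{54} (1948), 575--580.

\bibitem{Ke} T. P. Kezlan, \emph{A note on commutativity of semiprime PI-rings}, Math. Japon. \textbf{27} (1982), 267--268.

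\bibitem{L} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Grad. Texts in Math. 131, Springer, 2001.

\bibitem{M} A. I. Mal'cev, \emph{On isomorphic matrix representations of infinite groups}, Mat. Sb. \textbf{8(50)} (1940), 405--422.

\bibitem{Mt} Yu. N. Mal'tsev, \emph{Almost commutative varieties of associative rings}, Sibirsk. Mat. Zh. \textbf{17} (1976), 1086--1096.

\bibitem{McK} J. C. C. McKinsey, \emph{The decision problem for some classes of sentences without quantifiers}, J. Symbolic Logic \textbf{8} (1943), 61--76.

\bibitem{PL} J. Pinter-Lucke, \emph{Commutativity conditions for rings: 1950--2005}, Expo. Math. \textbf{25} (2007), 165--174.

\bibitem{St} W. Streb, \emph{Zur Struktur nichtkommutativer Ringe}, Math. J. Okayama Univ. \textbf{31} (1989), 135--140.

\bibitem{W} J. J. Wavrik, \emph{Commutativity theorems: examples in search of algorithms}, Proceedings of ISSAC 1999, ACM, 1999, 31--36.

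\end{thebibliography}

\end{document}
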